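\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\dimh}{\dim_{\mathcal{H}}}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[A short proof of the Penland--\v{S}uni\'c theorem]{A short proof of the Penland--\v{S}uni\'c theorem on finitely constrained groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Penland and \v{S}uni\'c showed that a finitely constrained group $H$ of binary tree automorphisms with pattern size $d\geq 2$ and Hausdorff dimension $1-1/2^{d-1}$ is never topologically finitely generated. We give a short proof. The dimension forces $H$ to have index at most $2$ in $H\wr C_2$, and this lets us double the order of any finite abelian quotient of exponent dividing $4$. The argument needs neither the classification of the pattern groups nor the criterion of Bondarenko and Samoilovych. The classification follows separately from the same index computation.
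\end{abstract}

\maketitle

\section{Introduction and main results}

A group of rooted tree automorphisms is finitely constrained if membership in it is decided by checking, at every vertex, that the action on the next $d$ levels belongs to a given finite group of patterns. The notion is due to Grigorchuk~\cite{grigorchuk}, who asked when such a group is topologically finitely generated.

We give new proofs of two theorems of Penland and \v{S}uni\'c~\cite{penland-sunic}, the second of which is their main result. In both, $G(d)$ is the automorphism group of the binary rooted tree of depth $d$, with standard generators $a_0,\dots,a_{d-1}$, and $G_P$ is the finitely constrained group with allowed patterns $P$.

\begin{theorem}\label{t:classification}
For $d\geq 2$ and an essential pattern group $P\leq G(d)$, each of the following statements implies the other two.
\begin{enumerate}
\item $\dimh G_P=1-1/2^{d-1}$.
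\item $[G(d),G(d)]\leq P\neq G(d)$.
\item $P$ is maximal in $G(d)$ and $a_{d-1}\notin P$.
\end{enumerate}
Exactly $2^{d-1}$ essential pattern groups of size $d$ satisfy them.
\end{theorem}

\begin{theorem}\label{t:main}
If $d\geq 2$ and $P\leq G(d)$ is a pattern group with $\dimh G_P=1-1/2^{d-1}$, then $G_P$ is not topologically finitely generated.
\end{theorem}

Before~\cite{penland-sunic}, Theorem~\ref{t:main} had been established for $d=2$ by \v{S}uni\'c~\cite{sunic:pattern} and for $d=3,4$ by Bondarenko and Samoilovych~\cite{bondarenko-s}. The dimension in question is the largest one below $1$ for pattern size $d$. The next value, $1-2/2^{d-1}$, is attained by topologically finitely generated groups for every $d\geq5$; see Penland~\cite{penland}.

The only earlier proof of Theorem~\ref{t:main} known to us is the original one, which has three stages. It first proves Theorem~\ref{t:classification}, using level transitivity and an argument that extends and restricts patterns. It then shows that $[a_0,a_{d-1}]\notin[P,P]$ by tracking parities of labels in the two halves of the tree. Finally, it applies a criterion from~\cite{bondarenko-s}, whose proof uses the branch structure of $G_P$.

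Our proof omits all three stages. It uses only that $G_P$ is nontrivial and has index at most $2$ in $G_P\wr C_2$, together with a lemma on subgroups of $A\wr C_2$ for a finite abelian group $A$. The index bound is not new: it is immediate from a dimension formula of \v{S}uni\'c~\cite[Proposition~6]{sunic:hausdorff}, which we reprove, and it appears in~\cite{penland-sunic} as a side remark deduced from the classification. Ruling out finite generation by means of large abelian quotients is also the strategy of~\cite{sunic:pattern,bondarenko-s}. What we add is that the index bound alone produces such quotients. Beyond elementary group theory, the only result we quote without proof is the standard expression~\eqref{e:dimension} for Hausdorff dimension.

Section~\ref{s:background} fixes notation, and Section~\ref{s:index} relates the dimension to the index. Theorem~\ref{t:classification} is proved in Section~\ref{s:classification}. Theorem~\ref{t:main} is proved in Section~\ref{s:generation}, which does not depend on Section~\ref{s:classification}.

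\section{Tree automorphisms and pattern groups}\label{s:background}

\subsection{The groups $G$ and $G(n)$}

Let $X=\{0,1\}$, let $X^*$ be the rooted tree of words over $X$, and put $G=\Aut(X^*)$. The \emph{section} $g_w\in G$ of $g\in G$ at a vertex $w$ is given by $g(wv)=g(w)g_w(v)$. The permutation of $X$ induced by $g_w$ is the \emph{label} of $g$ at $w$. Every assignment of labels to the vertices defines a unique automorphism. Let $a_i$ be the involution whose only nontrivial label is at $0^i$.

Each $g\in G$ can be written uniquely as $a_0^{e}(g_0,g_1)$ with $e\in\{0,1\}$, and conjugation by $a_0$ exchanges the two coordinates. For $H\leq G$ we may therefore identify
\[
 H\wr C_2=\{\,g\in G\mid g_0,g_1\in H\,\}.
\]
The group $H$ is \emph{self-similar} if it is closed under taking sections, that is, if $H\leq H\wr C_2$.

Let $G(n)$ be the automorphism group of the tree of words of length at most $n$, for which we use the same notation and terminology. Write $\pi_n\colon G\to G(n)$ for restriction and put $H(n)=\pi_n(H)$. Then
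\[
 (H\wr C_2)(n+1)=H(n)\wr C_2 .
\]
In particular, $G(n+1)=G(n)\wr C_2$. By induction, $|G(n)|=2^{2^n-1}$, and the abelianization of $G(n)$ is elementary abelian with basis the images of $a_0,\dots,a_{n-1}$. Our commutator convention is $[g,h]=g^{-1}h^{-1}gh$.

The distance between $g,h\in G$ is $\inf\{1/|G(n)| : \pi_n(g)=\pi_n(h)\}$. By Barnea and Shalev~\cite[Theorem~2.4]{barnea-s}, the Hausdorff dimension of a closed subgroup $H$ in this metric is
\begin{equation}\label{e:dimension}
 \dimh H=\liminf_{n\to\infty}\frac{\log_2|H(n)|}{2^n-1}.
\end{equation}

\subsection{Finitely constrained groups}

\begin{definition}
A \emph{pattern group of size $d$} is any subgroup $P\leq G(d)$. The \emph{finitely constrained group} it defines is the closed self-similar group
\[
 G_P=\{\,g\in G\mid \pi_d(g_w)\in P\text{ for all }w\in X^*\,\}.
\]
We call $P$ \emph{essential} if, for every $p\in P$, both sections $p_0,p_1\in G(d-1)$ are restrictions of elements of $P$.
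\end{definition}

If $P$ is essential, then $G_P(d)=P$. Indeed, starting from any $p^{(\emptyset)}\in P$, choose $p^{(wx)}\in P$ recursively so that it restricts to the section of $p^{(w)}$ at $x\in X$. The automorphism $g$ whose label at each $w$ is the root label of $p^{(w)}$ satisfies $\pi_d(g_w)=p^{(w)}$ for all $w$. This fact is needed only for Theorem~\ref{t:classification}.

\section{Hausdorff dimension and the index of $H$ in $H\wr C_2$}\label{s:index}

The first formula below is that of~\cite[Proposition~6]{sunic:hausdorff} in different notation.

\begin{lemma}\label{l:index}
Let $H=G_P$, where $P\leq G(d)$. Then $[H\wr C_2:H]=2^s$ and $[G(d-1):H(d-1)]=2^c$ for some integers $s,c\geq0$, and
\[
 \dimh H=1-\frac{s+c}{2^{d-1}},\qquad [G(d):H(d)]=2^{s+2c}.
\]
\end{lemma}

\begin{proof}
Put $W=H\wr C_2$. Elements of $W$ satisfy the pattern condition at every vertex other than the root, so $H=\{g\in W\mid \pi_d(g)\in P\}$. For $n\geq d$ it follows that $H$ contains $W\cap\ker\pi_n$, whence $[W:H]=[W(n):H(n)]$. This index is a power of two, say $2^s$.

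Let $c_n=\log_2[G(n):H(n)]$, so that $c=c_{d-1}$. The chain
\[
 H(n)\ \leq\ W(n)=H(n-1)\wr C_2\ \leq\ G(n-1)\wr C_2=G(n)
\]
gives $c_n=s+2c_{n-1}$ for $n\geq d$. Thus $c_d=s+2c$ and, in general, $c_n=2^{n-d+1}(s+c)-s$. Now substitute $\log_2|H(n)|=2^n-1-c_n$ in~\eqref{e:dimension}.
\end{proof}

\section{Pattern groups of maximal dimension have index two}\label{s:classification}

\begin{proof}[Proof of Theorem~\ref{t:classification}]
Let $H$, $s$ and $c$ be as in Lemma~\ref{l:index}. Since $P$ is essential, $H(d)=P$. Let $N$ be the kernel of the restriction $G(d)\to G(d-1)$, so that $c=0$ if and only if $PN=G(d)$. The group $N$ is generated by the elements with a single nontrivial label, on level $d-1$, and these are the conjugates of $a_{d-1}$.

\textbf{(i) implies (iii).} We have $s+c=1$. If $s=0$, then $H(n+1)=H(n)\wr C_2$ for all $n\geq 0$, so $H(n)=G(n)$ by induction and $c=0$, a contradiction. Hence $s=1$ and $c=0$. Thus $P$ has index $2$ in $G(d)$ and $PN=G(d)$. As $P$ is normal and does not contain $N$, it does not contain $a_{d-1}$.

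\textbf{(iii) implies (ii).} A maximal subgroup of a finite $2$-group is normal with quotient $C_2$.

\textbf{(ii) implies (i).} For every $g\in G(d-1)$, the group $P$ contains $[(g,1),a_0]=(g^{-1},g)$. Since $P$ is essential, $g$ is the restriction of an element of $P$. Therefore $c=0$ and $PN=G(d)$. The nontrivial abelian group $G(d)/P$ is then generated by the image of the involution $a_{d-1}$, so it has order $2$. Lemma~\ref{l:index} gives $s=1$, and (i) follows.

Finally, any subgroup $P$ satisfying (iii) has $PN=G(d)$, so it restricts onto $G(d-1)$ and is essential. These subgroups are the kernels of the $2^{d-1}$ homomorphisms $G(d)\to C_2$ that are nontrivial on $a_{d-1}$.
\end{proof}

\section{Index two rules out topological finite generation}\label{s:generation}

\subsection{Doubling an abelian quotient}

Theorem~\ref{t:main} will follow from the next statement, in which patterns play no role.

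\begin{proposition}\label{p:quotients}
Let $H\leq G$ be a nontrivial self-similar group with $[H\wr C_2:H]\leq2$. For every $n\geq0$, the group $H(n)$ has an abelian quotient of order $2^n$ and exponent dividing $4$.
\end{proposition}

The inductive step is a lemma on finite groups. The count of commutators in its proof is the standard one for a group with an abelian subgroup of index two (compare~\cite[Lemma~12.12]{isaacs}).

\begin{lemma}\label{l:doubling}
Let $A$ be a finite abelian group of exponent dividing $4$, and let $K$ be a subgroup of index at most $2$ in $A\wr C_2$ that is not contained in $A\times A$. Then $K/[K,K]$ has order $2|A|$ and exponent dividing $4$.
\end{lemma}

\begin{proof}
Put $M=K\cap(A\times A)$ and choose $t\in K\setminus M$. Then $[K:M]=2$, and conjugation by $t$ exchanges the coordinates of $A\times A$. Having index at most $2$, the group $K$ contains every square in $A\wr C_2$. So, with $\sigma$ the generator of $C_2$,
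\[
 (a,a)=(\sigma(a,1))^2\in M\qquad\text{and}\qquad (a^2,1)\in M\qquad\text{for all }a\in A.
\]

Consider the endomorphism $\delta\colon m\mapsto[m,t]$ of the abelian group $M$, that is,
\[
 \delta(a,b)=(a^{-1}b,\ b^{-1}a).
\]
Its kernel is the full diagonal $\{(a,a)\mid a\in A\}$. Its image is centralized by $M$ and inverted by $t$, hence normal in $K$. Modulo this image $t$ commutes with $M$, so $\delta(M)=[K,K]$. Therefore
\[
 |K/[K,K]|=2\,[M:\delta(M)]=2\,|\ker\delta|=2|A|.
\]

Since $K=\langle M,t\rangle$ and $M$ has exponent dividing $4$, it remains to check that $t^4\in[K,K]$. The element $t^2\in M$ commutes with $t$, so $t^2=(a,a)$ for some $a\in A$. As $a^4=1$,
\[
 t^4=(a^2,a^2)=(a^{-2},a^2)=\delta(a^2,1)\in[K,K].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:quotients}]
Some element of $H$ has a nontrivial label at some vertex. Its section at that vertex is an element of $H$ that exchanges $0$ and $1$.

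For $n=0$ take the trivial quotient. Suppose that $A$ is a quotient of $H(n)$ of the required kind, and let $K$ be the image of $H(n+1)$ under the induced surjection
\[
 H(n)\wr C_2\longrightarrow A\wr C_2 .
\]
Passing to homomorphic images does not increase an index, so $K$ has index at most $2$ in $A\wr C_2$. By the first paragraph, $K$ is not contained in $A\times A$. By Lemma~\ref{l:doubling}, the abelian quotient $K/[K,K]$ of $H(n+1)$ has order $2^{n+1}$ and exponent dividing $4$.
\end{proof}

\begin{remark}
The induction would fail with exponent $2$ in place of $4$, because $C_2\wr C_2$ has a cyclic subgroup of index $2$ and order $4$.
\end{remark}

\subsection{Proof of Theorem~\ref{t:main}}

\begin{proof}
The group $H=G_P$ has positive dimension, so it is nontrivial. Lemma~\ref{l:index} gives $s+c=1$, so $[H\wr C_2:H]\leq2$ and Proposition~\ref{p:quotients} applies.

If $r$ elements generate a dense subgroup of $H$, their images generate every $H(n)$. An $r$-generated abelian group of exponent dividing $4$ has order at most $4^r$. Hence $2^n\leq4^r$ for all $n$, which is impossible.
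\end{proof}

\end{document}
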